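\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

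\begin{document}

\title{An asymptotic formula for the maximal vanishing order of Jacobi forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F50, 32U40, 37A17}
\keywords{Jacobi forms, vanishing order, theta blocks, closed positive currents, space of lattices}

\begin{abstract}
We prove that the largest vanishing order at infinity of a holomorphic Jacobi form of weight $k$ and index $m$ is asymptotic to $\kappa k^{2/3}m^{1/3}$ as $k$ and $m/k$ tend to infinity. The upper bound also holds in each fixed weight. The constant $\kappa$ is the value of an explicit convex variational problem, and $0.1937<\kappa<0.2415$.
\end{abstract}

\maketitle

\section{Introduction}
A Jacobi form in the sense of Eichler and Zagier \cite{EZ85} is a holomorphic function on $\HH\times\CC$ that transforms like a modular form in the first variable and like a theta function in the second. For a congruence subgroup $\Gamma$ with a character $\chi$ of finite order, and for positive integers $k$ and $m$, we write $J_{k,m}(\Gamma,\chi)$ for the space of holomorphic Jacobi forms of weight $k$ and index $m$. In level one we write $J_{k,m}$. A non-zero form has an expansion
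$$
\varphi(\tau,z)=\sum_{4nm\geq l^2}c(n,l)e^{2\pi i(n\tau+lz)},
$$
and the least $n$ that occurs is its vanishing order $\ord_\infty(\varphi)$. We study
$$
N(k,m)=\max\{\ord_\infty(\varphi):\ 0\neq\varphi\in J_{k,m}\},
$$
which measures how much of the expansion is needed to determine a Jacobi form.

Gritsenko and Hulek \cite{GH98} gave a bound that is linear in $m$, and Aoki \cite{Aok22} lowered it to $O(km^{1/2})$. In 2025, Li and Wang \cite[Theorem 1.1]{LW25} proved that a non-zero $\varphi\in J_{k,m}(\Gamma,\chi)$ satisfies
$$
\ord_\infty(\varphi)<\tfrac14[\SL_2(\ZZ):\Gamma]\,kM\log\log M,\qquad M=2\pi^{2/3}(m/k)^{1/3}+13.
$$
By counting dimensions, they also showed that $N(k,m)\geq Cm^{1/3}$ for infinitely many $m$ when $k$ is even and $k>9+16C^{3/2}$. Vanishing bounds for Jacobi forms on other groups appear in recent work of Pollack \cite{Pol26} and Raum \cite{Rau26}. We remove the factor $\log\log M$, obtain the best possible leading constant, and show that the resulting bound is an asymptotic formula.

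\begin{theorem}[see Theorems \ref{th:lower} and \ref{th:upper}]\label{MTH1}
There is an absolute constant $\kappa>0$ with the following properties.
\begin{enumerate}
\item For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $k,m,\Gamma,\chi$, every non-zero $\varphi\in J_{k,m}(\Gamma,\chi)$ satisfies
$$
\ord_\infty(\varphi)\leq[\SL_2(\ZZ):\Gamma]\big((\kappa+\varepsilon)k^{2/3}m^{1/3}+C_\varepsilon k\big).
$$
\item As $k\to\infty$ and $m/k\to\infty$, at any relative rate,
$$
N(k,m)=(\kappa+o(1))\,k^{2/3}m^{1/3}.
$$
\end{enumerate}
\end{theorem}

The constant is identified as follows.

\begin{theorem}[see Proposition \ref{prop:numerical}]\label{MTH2}
The constant $\kappa$ is the value of the variational problem in Definition \ref{def:kappa}. It satisfies
$$
0.1937<\frac{(4\pi)^{1/3}}{12}\leq\kappa\leq\frac14\Big(\frac{389}{432}\Big)^{1/3}<0.2415.
$$
\end{theorem}

In particular, $\kappa$ is neither the constant $16^{-2/3}\approx0.1575$ predicted by counting dimensions, nor the constant $1/4$ that the valence formula gives (Remark \ref{rem:quarter}). We do not obtain a closed form for $\kappa$, and $C_\varepsilon$ is ineffective. For fixed $k$ we do not prove that $N(k,m)k^{-2/3}m^{-1/3}$ converges. We prove that its upper limit is at most $\kappa$, and that its lower limit tends to $\kappa$ as $k$ grows.

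A form of high vanishing order must vanish at many torsion points; this underlies \cite{Aok22,LW25}. For the lower bound, we therefore split off a generalized theta block \cite{GSZ19} and count dimensions for the remaining factor. The main work is to show that nothing is asymptotically better. We pass from Jacobi forms of growing index to plurisubharmonic functions attached to random lattices in $\RR^3$. In this limit a new symmetry appears, the dilation of $z$ by real numbers. We prove that it moves every curve of common zeros except the limits of torsion curves. All other curves then intersect properly, and this gives the inequality that defines $\kappa$. The rigidity step uses the H-measures of Tartar \cite{Tar90} and G\'erard \cite{Ger91} together with Ratner's theorem \cite{Rat91}. It is inspired by the results of Ozawa \cite{Oza09}, Chifan--Ioana \cite{CI10} and Ioana \cite{Ioa10} on subrelations of orbit equivalence relations.

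Section \ref{sec:order} collects facts about the order function. Section \ref{sec:kappa} defines and estimates $\kappa$ and proves the lower bound. Section \ref{sec:lattices} constructs the limit objects, Section \ref{sec:cusps} studies them at the cusps, and Section \ref{sec:rigidity} proves rigidity. Section \ref{sec:upper} contains the upper bound.

\section{The order function of a Jacobi form}\label{sec:order}
For $(\tau,z)\in\cD=\HH\times\CC$ we write $y=\im\tau$ and $z=\xi\tau+c$ with $\xi,c\in\RR$. The curves $\ell_{\xi,c}$ on which $\xi$ and $c$ are constant are called \emph{real lines}. We put
$$
\Phi_{k,m}=2\pi m\xi^2y-\tfrac k2\log y,\qquad \|\varphi\|=|\varphi|e^{-\Phi_{k,m}}.
$$
Let $J^!_{k,m}$ be the space of weakly holomorphic Jacobi forms of level one. For $\varphi\in J^!_{k,m}$ the function $\|\varphi\|$ is invariant under the Jacobi group. Following \cite[Section 2]{GSZ19}, let
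$$
\ord(\varphi,\xi)=\min\{n+l\xi+m\xi^2:\ c(n,l)\neq0\}.
$$
This function is even, has period $1$ and is additive in products. Its value at $0$ is $\ord_\infty(\varphi)$, and it is non-negative exactly when $\varphi\in J_{k,m}$. The square root of a non-negative quadratic polynomial with leading coefficient $m$ is $\sqrt m$-Lipschitz. Hence, for $\varphi\in J_{k,m}$,
\begin{equation}\label{eq:parabola}
\ord(\varphi,\xi)\geq\big(\sqrt{\ord_\infty(\varphi)}-\sqrt m\,|\xi|\big)_+^2.
\end{equation}
The function $\varphi(\tau,\xi\tau+c)e^{2\pi i(m\xi^2-\ord(\varphi,\xi))\tau}$ is bounded for $y\geq y_0>0$. By the maximum principle,
\begin{equation}\label{eq:decay}
\|\varphi\|(\tau,z)\leq(y/y_0)^{k/2}e^{-2\pi(y-y_0)\ord(\varphi,\xi)}\sup_{\im\tau=y_0}\|\varphi\|\qquad(y\geq y_0).
\end{equation}

We write $\|\cdot\|_2$ for $L^2$-norms. The first lemma extends the dimension count of \cite{LW25}; compare the volume computations of \cite{BKK14}.

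\begin{lemma}\label{lem:RR}
Let $k$ be even, $m\geq1$, and let $f$ be an even Lipschitz function on $\RR/\ZZ$. The forms $\psi\in J^!_{k,m}$ with $\ord(\psi,\cdot)\geq f$ form a space of dimension at least
$$
(m+1)\Big(\frac k{12}-\int f-3\Big)-\frac14\|f'\|_2^2-2\|f'\|_2.
$$
\end{lemma}

\begin{proof}
After multiplying by a power of $\Delta$, we may assume $f\geq0$ and $k\geq0$. By \cite[Section 9]{EZ85}, the space of weak Jacobi forms has dimension $\sum_{j=0}^m\dim M_{k+2j}\geq(m+1)(\frac{k+m}{12}-1)$. Put $f^*(\xi_0)=\max_\xi(f(\xi)-m(\xi-\xi_0)^2)$. It suffices to impose $c(n,l)=0$ for $0\leq l\leq m$ and $0\leq n<l^2/4m+f^*(l/2m)$. This leaves a space of dimension at least
$$
(m+1)\Big(\frac k{12}-3\Big)-\sum_{l=0}^mf^*(l/2m).
$$
The difference $f^*(\xi_0)-f(\xi_0)$ is at most the integral of $(|f'(\xi)|-2m|\xi-\xi_0|)_+$ over those $\xi\in\RR$ with $f'(\xi)(\xi-\xi_0)>0$. Summing over $\xi_0$, we get
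$$
\sum_{l\bmod 2m}f^*(l/2m)\leq\sum_{l\bmod 2m}f(l/2m)+\int\big(\tfrac12f'^2+|f'|\big)\leq2m\int f+\tfrac12\|f'\|_2^2+2\|f'\|_2.
$$
The lemma follows, since $f^*$ is even and $f^*\leq\int f+\|f'\|_2$.
\end{proof}

Let $\psi_2(t)=\prod_{p\mid t}(1-p^{-2})$, let $\mu$ be the M\"obius function, and let $B_j$ be the periodic Bernoulli functions. Let $\vartheta$ be the odd Jacobi theta function. By \cite[Sections 2 and 3]{GSZ19},
$$
\Psi_t=\prod_{d\mid t}\big(\vartheta(\tau,dz)/\eta(\tau)\big)^{12\mu(t/d)}\in J^!_{0,\,6t^2\psi_2(t)}
$$
has order function $12b_t$, where $b_t(\xi)=\frac12\sum_{d\mid t}\mu(t/d)B_2(d\xi)$. The mean of $f(\xi)$ over the torsion points of exact order $t$ is
$$
A_tf=\frac1{t^2\psi_2(t)}\sum_{d\mid t}\mu(t/d)\,d\sum_{j\bmod d}f(j/d).
$$

\begin{lemma}\label{lem:Parseval}
For an even Lipschitz function $f$ on $\RR/\ZZ$ and a finitely supported real sequence $(\nu_t)$,
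$$
12\Big\|f'-\sum_t\nu_tb_t'\Big\|_2^2=\sum_{t\geq1}t^2\psi_2(t)\Big(12A_tf-12\int f-\nu_t\Big)^2.
$$
\end{lemma}

\begin{proof}
Integration by parts gives $\int f'b_t'=t^2\psi_2(t)(A_tf-\int f)$. Franel's identity $de\int B_1(d\xi)B_1(e\xi)\,d\xi=\gcd(d,e)^2/12$ and M\"obius inversion show that the $b_t'$ are orthogonal, with $\|b_t'\|_2^2=t^2\psi_2(t)/12$. They are complete among odd functions, because $\sum_{e\mid M!}\mu(e)e^{-1}B_1(en\xi)$ tends to $-\pi^{-1}\sin2\pi n\xi$ in $L^2$ as $M\to\infty$. Now apply Parseval's identity.
\end{proof}

\section{The constant \texorpdfstring{$\kappa$}{kappa} and the lower bound}\label{sec:kappa}
Give $\XX=\RR\times\QQ/\ZZ$ the product of Lebesgue and counting measure. We call the second coordinate the \emph{label}. A \emph{profile} is a real function $g(\xi,r)$ on $\XX$ that is even, continuous, compactly supported and piecewise $C^2$ in $\xi$. It defines periodic functions
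$$
g_T(\xi)=T\sum_{r\in\QQ}g\big(T(\xi-r),r\big),
$$
which are concentrated near finitely many points of $\QQ/\ZZ$. For large $T$ we have $g_T(0)=Tg(0)$, $\int g_T=\int g$ and $\|g_T'\|_2^2=T^3\|g'\|_2^2$.

Give $\YY=\RR_{>0}\times\widehat\ZZ$ the measure $\theta^2\psi_2(t)\,d\theta\,dt$, where $dt$ is the Haar probability measure. All integrals and norms on $\YY$ refer to this measure. Define
\begin{gather*}
\cR g(\theta,t)=\frac1\theta\sum_{\theta\xi+tr\equiv0\bmod1}g(\xi,r),\qquad
\cA g(\theta,t)=\frac1{\psi_2(t)}\sum_{d\mid t}\frac{\mu(d)}{d^2}\,\cR g\Big(\frac\theta d,\frac td\Big),\\
\cB g=12\Big(\cA g-\int g\Big).
\end{gather*}
For a positive integer $t$ we have $\cR g(t/T,t)=\frac1t\sum_{j\bmod t}g_T(j/t)$, and so $\cA g(t/T,t)=A_tg_T$. The Euler--Maclaurin formula gives
\begin{equation}\label{eq:EM}
\Big|\cR g-\int g\Big|\ll\frac1{\theta(1+\theta)}\int\big(|g'|+|g''|\big),
\end{equation}
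where $g''$ is read as a measure. Thus the series for $\cA g$ converges absolutely when $\sum_{d\mid t}1/d<\infty$, which holds for almost all $t$. Choose rational representatives of the labels and put $j=\theta\xi+tr\in\widehat\ZZ$. Then
\begin{equation}\label{eq:A-positive}
\cA g(\theta,t)=\frac1{\theta\psi_2(t)}\sum_{\theta\xi+tr\equiv0\bmod1}\psi_1(t,j)\,g(\xi,r),\qquad\psi_1(t,j)=\prod_{p\mid t,\ p\mid j}\Big(1-\frac1p\Big).
\end{equation}
In particular, $\cA$ preserves positivity.

\begin{definition}\label{def:kappa}
A pair consisting of a profile $g\geq0$ and a function $0\leq\nu\in C_c(\YY)$ is \emph{admissible} if $12\int g<1$ and
$$
\|\cB g-\nu\|_2^2<2\Big(2-\int\nu\Big)\Big(1-12\int g\Big).
$$
We define $\kappa$ to be the supremum of $g(0)$ over all admissible pairs.
\end{definition}

Here $g$ models the order function, and $\nu$ models the multiplicities of the zeros at torsion points.

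\begin{lemma}\label{lem:isometry}
For a profile $g$ and $\nu\in C_c(\YY)$,
$$
\lim_{T\to\infty}12\,T^{-3}\Big\|g_T'-\sum_t\nu(t/T,t)b_t'\Big\|_2^2=\|\cB g-\nu\|_2^2.
$$
In particular, $\|\cB g\|_2^2=12\|g'\|_2^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Parseval}, the expression on the left is the integral of $(\cB g-\nu)^2$ against $T^{-3}\sum_tt^2\psi_2(t)\delta_{(t/T,t)}$. These measures converge vaguely to the measure on $\YY$. By \eqref{eq:EM}, $\cB g=\sum_df_d$ with $f_d$ continuous and
$$
|f_d|\ll_g 1_{d\mid t}\,(d\theta)^{-1}(1+\theta/d)^{-1}.
$$
So the integrals converge if $\cB g$ is replaced by a finite partial sum. For each of the measures, including the limit, comparison of a decreasing sum with an integral bounds the integral of $|f_df_e|$ by a constant times
$$
\frac1{de\operatorname{lcm}(d,e)}\int_0^\infty\frac{d\theta}{(1+\theta/d)(1+\theta/e)}\leq\frac{\gcd(d,e)}{(de)^{3/2}}.
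$$
This is summable over $d$ and $e$, so the tails are uniformly small.
\end{proof}

\begin{lemma}\label{lem:theta}
Let $F\geq0$ be a smooth profile and put $g^{(M)}(\xi,r)=\sum_{n\leq M}n^{-2}F(n\xi,nr)$. As $M\to\infty$, the functions $\cA g^{(M)}$ increase to $\zeta(2)\cR F$ almost everywhere, $\int g^{(M)}\to\zeta(2)\int F$, and $\cB g^{(M)}\to12\zeta(2)(\cR F-\int F)$ in $L^2$.
\end{lemma}

\begin{proof}
The profile $F(n\,\cdot)$ has integral $\int F$. With $e=\gcd(n,t)$ we have $\cR(F(n\,\cdot))(\theta,t)=\cR F(\theta/e,t/e)$; this is clear for integers $t$ and extends by continuity. Hence
$$
\sum_{n\geq1}n^{-2}\cR(F(n\,\cdot))(\theta,t)=\zeta(2)\sum_{e\mid t}e^{-2}\psi_2(t/e)\,\cR F(\theta/e,t/e),
$$
and M\"obius inversion gives the pointwise limit.

Let $Q$ be a common denominator of the labels in $\supp F$. At a label of denominator $q$, only the $n$ with $q\mid nQ$ contribute, each with a derivative of norm $O(n^{-3/2})$. These norms add up to $O(q^{-3/2})$, which is square-summable over all labels. So the derivatives of $g^{(M)}$ converge in $L^2$. By Lemma \ref{lem:isometry}, so do the functions $\cB g^{(M)}$.
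\end{proof}

\begin{theorem}\label{th:lower}
If $k\to\infty$ and $m/k\to\infty$, then $\liminf N(k,m)k^{-2/3}m^{-1/3}\geq\kappa$.
\end{theorem}

\begin{proof}
Since $J_{11,2}\neq0$, we may assume that $k$ is even. Let $(g,\nu)$ be admissible. Put $T=(m/k)^{1/3}$, $n_t=\lfloor k\nu(t/T,t)/12\rfloor$ and $\Psi=\prod_t\Psi_t^{n_t}$. The index of $\Psi$ is $m_0=(\frac12\int\nu+o(1))m$. The function $f=kg_T-\ord(\Psi,\cdot)$ has integral $k\int g$. By Lemmas \ref{lem:Parseval} and \ref{lem:isometry}, $12\|f'\|_2^2=km(\|\cB g-\nu\|_2^2+o(1))$. In weight $k$ and index $m-m_0$, the bound of Lemma \ref{lem:RR} is therefore
$$
\frac{km}{48}\Big(2\Big(2-\int\nu\Big)\Big(1-12\int g\Big)-\|\cB g-\nu\|_2^2+o(1)\Big)>0.
$$
So there is $\psi\neq0$ with $\ord(\psi\Psi,\cdot)\geq kg_T\geq0$. The form $\psi\Psi$ lies in $J_{k,m}$ and has vanishing order at least $kTg(0)=g(0)k^{2/3}m^{1/3}$.
\end{proof}

\begin{proposition}\label{prop:numerical}
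We have $\frac1{12}(4\pi)^{1/3}\leq\kappa\leq\frac14(389/432)^{1/3}$.
\end{proposition}

\begin{proof}
Let $F=\alpha e^{-\pi\xi^2/b^2}$ at the label $0$, and $F=0$ at the other labels. By Poisson summation,
$$
\nu:=12\zeta(2)\Big(\cR F-\int F\Big)=2\pi^2\alpha b\sum_{j\neq0}e^{-\pi b^2j^2\theta^2}\geq0.
$$
Since $\int\psi_2(t)\,dt=1/\zeta(3)$, we find $\int\nu=\pi\alpha/b^2$. Truncating $F$ and using \eqref{eq:EM} and Lemma \ref{lem:theta}, we obtain profiles $g\geq0$ with $\cB g\to\nu$ in $L^2$, $12\int g\to2\pi^2\alpha b$ and $g(0)\to\zeta(2)\alpha$. We can also approximate $\nu$ in $L^1\cap L^2$ by non-negative elements of $C_c(\YY)$. Hence $\kappa\geq\zeta(2)\alpha$ whenever $2\pi^2\alpha b<1$ and $\pi\alpha<2b^2$. Taking $b^3=1/(4\pi)$ gives the lower bound.

For the upper bound, define a profile $W$ by
$$
W(\xi,0)=\tfrac12|\xi|(1-|\xi|)_+,\qquad W(\xi,r)=-\tfrac12\min\big(|\xi|,\tfrac1q-|\xi|\big)_+^2
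$$
for the labels $r$ of denominator $q\in\{2,3\}$, and by $W=0$ at all other labels. With $C=1-\frac1{16}-\frac1{27}=\frac{389}{432}$, we have
$$
W''\geq\delta_0-1,\qquad\int W=\frac C6,\qquad\|W'\|_2^2=\frac16+\frac1{48}+\frac1{81}\leq2\int W.
$$
We claim that $\cA W\geq0$. Group the terms of \eqref{eq:A-positive} by the integer $n=q\theta\xi$, where $q$ is the denominator of the label, and put $s=|n|/\theta$. Only $s\leq1$ matters. The label $0$ contributes $\frac12s(1-s)\psi_1(t,n)$. At a label of denominator $q\in\{2,3\}$, every prime $p\neq q$ that divides $t$ and $n$ also divides $j$. So $\psi_1(t,j)\leq\frac q{q-1}\psi_1(t,n)$. These labels together contribute at least $-\frac12(\frac12+\frac13)\min(s,1-s)^2\psi_1(t,n)$, which proves the claim.

For $b>0$, the profile $V=b^2W(\xi/b,r)$ satisfies $\cA V\geq0$, $V''\geq b\delta_0-1$ and $\|\cB V\|_2^2\leq24\int V$. Let $(g,\nu)$ be admissible, and put $D=2-\int\nu$ and $K=1-12\int g$. Then
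\begin{align*}
12\int g-12b\,g(0)\geq12\int g'V'&=\int(\cB g-\nu)\cB V+\int\nu\,\cB V\\
&\geq-\Big(48DK\int V\Big)^{1/2}-12(2-D)\int V\geq-K-24\int V.
\end{align*}
Thus $12b\,g(0)\leq1+4Cb^3$. Taking $b^3=1/(8C)$ completes the proof.
\end{proof}

\section{Potentials on the space of lattices}\label{sec:lattices}
Identify $(\tau,z)\in\cD$ with $(z:\tau:1)\in\mathbb P^2(\CC)$. The stabilizer $H$ of $e_1$ in $\SL_3(\RR)$ acts transitively on $\cD$, and $H(\ZZ)$ is the Jacobi group. We have $H=\SL_2(\RR)\ltimes U_0$, where $U_0$ consists of the maps $z\mapsto z+b_1\tau+b_2$. The stabilizer of $e_2$ in $H$ is the group $U\cong\RR^2$ of real translations of $(\tau,z)$. The matrices $a_s=\operatorname{diag}(s,s^{-1/2},s^{-1/2})$ normalize $H$ and act by $z\mapsto s^{3/2}z$.

Put $dd^c=\frac i\pi\partial\bar\partial$ and define forms $\lambda$, $\beta$ by
$$
\omega_{k,m}:=dd^c\Phi_{k,m}=k\lambda+2m\beta.
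$$
The stabilizer of $o=(i,0)$ in $H$ rotates the tangent space with weights $2$ and $1$. Hence every $H$-invariant $(1,1)$-current is a combination of $\lambda$ and $\beta$, and every $H$-invariant current of odd degree is zero.

Let $X$ be the space of pairs $x=(\Lambda,\varpi)$, where $\Lambda\subset\RR^3$ is a unimodular lattice and $\varpi$ is a primitive vector of $\widehat\Lambda=\Lambda\otimes\widehat\ZZ$. Thus $X=(\SL_3(\RR)\times P)/\SL_3(\ZZ)$, where $P$ is the set of primitive vectors of $\widehat\ZZ^3$. The space $X$ is an inverse limit of quotients of $\SL_3(\RR)$ by congruence subgroups, and we give it the invariant probability measure. By Moore's theorem, every non-compact closed subgroup of $\SL_3(\RR)$ acts ergodically. We refer to \cite{Mor05} for this theorem, the Mautner phenomenon and the Borel density theorem.

An \emph{equivariant} current is a measurable family $(S_x)$ of currents on $\cD$, defined on an $H$-invariant set of full measure, with $S_{hx}=h_*S_x$ for $h\in H$. The same term is used for functions, measures and sets. For an equivariant measure $M$ and an equivariant positive $(1,1)$-current $S$, define numbers $\mean M$, $\wt S$ and $\deg S$ by
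$$
\int_XM_x\,dx=12\mean M\,\lambda\wedge\beta,\qquad\wt S=12\mean{S\wedge\beta},\qquad\deg S=12\mean{S\wedge\lambda}.
$$
If the last two are finite, then $\int_XS_x\,dx=(\wt S)\lambda+(\deg S)\beta$.

Let $w_0\in\Lambda$ be primitive. Suppose that $\varpi=(1,0,0)$ and $w_0=(a,q,0)$ in some basis of $\widehat\Lambda$, with integers $a$ and $q>0$. We then call $w=w_0/q$ a \emph{cusp vector} with label $r(w)=a/q\in\QQ/\ZZ$; the label does not depend on the basis. We ignore vectors in $\RR e_1$. Choose $h_w\in H$ with $h_ww=e_2$, and put
\begin{equation}\label{eq:horoball}
y_w=y\circ h_w=\frac y{|w_2-w_3\tau|^2},\qquad\xi_w=\xi\circ h_w=\xi w_2+cw_3-w_1.
\end{equation}
Let $\Omega_r$ be the set of $x$ for which $e_2$ is a cusp vector with label $r$. It is an inverse limit of homogeneous spaces of the stabilizer of $e_2$ in $\SL_3(\RR)$. We write $\EE_r$ for the integral against its invariant probability measure. By the Mautner phenomenon, the real translations of $z$ act ergodically on $\Omega_r$.

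A primitive vector $v=(\theta,v_2,v_3)$ of the dual lattice with $\theta>0$ defines the real line $\{\theta z+v_2\tau+v_3=0\}$, which we write as $\ell_v=\ell_{\xi_v,c_v}$. We call it a \emph{rational line} of type $(\theta,v(\varpi))\in\YY$. For a measurable $\nu\geq0$ on $\YY$, let $\nu(v)$ be its value at this type, and put $L_\nu=\sum_v\nu(v)[\ell_v]$.

\begin{lemma}\label{lem:unfold}
Let $\Box=\{0\leq\re\tau,\re z<1\}$. For each $r$, let $M^r$ be a $U$-equivariant family of positive measures on $\cD$ indexed by $\Omega_r$, and put $M_x=\frac12\sum_wh_w^*M^{r(w)}_{h_wx}$. Then
\begin{equation}\label{eq:unfold}
\mean M=\sum_r\EE_rM^r(\Box).
\end{equation}
Moreover, for a profile $g\geq0$,
\begin{equation}\label{eq:lines}
\deg L_\nu=\int\nu,\qquad\sum_r\EE_r\sum_{0\leq c_v<1}\nu(v)g(\xi_v,r)=\int\nu\,\cA g.
\end{equation}
\end{lemma}

\begin{proof}
We use Siegel's mean value theorem \cite{Sie45} in its adelic form. It says that the non-zero vectors of a random unimodular lattice or affine lattice of rank $d\geq2$, with a random basis of the completion, have Haar measure on $\RR^d\times\widehat\ZZ^d$ as their mean distribution.

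A primitive vector has label $a/q$ with probability $\zeta(3)/(\zeta(2)q^3)$. So the cusp vectors with a given label have mean density $1/\zeta(2)$. The map $w\mapsto(\xi_w(o),y_w(o))$ sends Lebesgue measure to $\pi y^{-2}d\xi\,dy$, while $\lambda\wedge\beta$ on $\Box$ projects to $(4\pi)^{-1}y^{-2}d\xi\,dy$. Since $\pi/(2\zeta(2))=12/(4\pi)$, we obtain \eqref{eq:unfold}.

The primitive dual vectors and their types have mean distribution $\psi_2(t)\,dv\,dt=\theta^2\psi_2(t)\,d\theta\,dt\,d\xi\,dc$. This gives $\deg L_\nu$. On $\Omega_{a/q}$, the dual vectors with $v(qe_2)=-n$ form an affine lattice of covolume $q$ in the plane $(\theta,v_3)$, with mean distribution $q^{-1}\theta\,d\theta\,dc$. They have $\theta\xi_v=n/q$. In the basis used to define the label, write $v=(t,-j,j')$, so that $qj=n+at$. Then $t$ has density $q$ on the class $at\equiv-n\bmod q$. Given $t$, the vector is primitive with probability $\psi_1(t,j)$. Summing over $n$ and $r$ gives the expression \eqref{eq:A-positive}.
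\end{proof}

We abbreviate plurisubharmonic to psh. Recall that a sequence of psh functions that is locally bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a psh function. Recall also that the value at a point is jointly upper semicontinuous in the function and the point.

\begin{definition}
Let $k,m>0$ be real and let $g\geq0$ be a profile. A \emph{potential of type} $(k,m,g)$ is an equivariant function $u_x\leq0$ such that $u_x+\Phi_{k,m}$ is psh and not identically $-\infty$, and such that for every cusp vector $w$,
\begin{equation}\label{eq:potential}
u_x\leq\tfrac k2\log y_w-2\pi(y_w-1)\,g(\xi_w,r(w))\quad\text{on }\{y_w>1\}.
\end{equation}
It is \emph{analytic} if, for a fixed $n$, each $u_x+\Phi_{k,m}$ is a supremum of functions $\frac1n\log|F|$ with $F$ holomorphic.
\end{definition}

If $u$ is analytic, then $e^{u_x}$ is continuous and $\{u_x=-\infty\}$ is an analytic set. The one-dimensional part $E_x$ of this set satisfies $[E_x]\leq n(\omega_{k,m}+dd^cu_x)$.

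\begin{proposition}\label{prop:limit}
Let $k,m,\delta>0$, let $g\geq0$ be a profile, and let $T_j\to\infty$ and $n_j\geq1$. Suppose that $V_j\subset J_{n_jk,\,n_jmT_j^3}$ are subspaces of dimension at least $\delta n_j^2T_j^3$ whose elements satisfy $\ord(\psi,\cdot)\geq n_j(g_{T_j}+\delta)$. Then there is a potential of type $(k,m,g)$. If $n_j$ is constant, there is an analytic one.
\end{proposition}

\begin{proof}
For $x\in X$, let $\mathcal P_x$ be the set of functions $u\leq0$ on $\cD$ such that $u+\Phi_{k,m}$ is psh and \eqref{eq:potential} holds. If $n_j=n$ is constant, we also require $u+\Phi_{k,m}=\frac1n\log|F|$ with $F$ holomorphic. Together with $-\infty$, this is a compact family. So $u_x=\sup\mathcal P_x$ is upper semicontinuous, and it has all the required properties unless $u_x\equiv-\infty$. By the ergodicity of $H$, it suffices to find $C$ such that $\mathcal K=\{x:u_x(o)\geq-C\}$ has positive measure.

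We drop the index $j$. Let $x_T=(a_T\ZZ^3,a_Te_1)$, whose stabilizer in $H$ is $a_TH(\ZZ)a_T^{-1}$. Up to this stabilizer, its cusp vectors are $w=(Tr,T^{-1/2},0)$ with $r\in\QQ$. They have label $r$, and $y_w\circ a_T=Ty$ and $\xi_w\circ a_T=T(\xi-r)$. So \eqref{eq:decay} with $y_0=1/T$ gives
$$
\frac1n\log\frac{\|\psi\|}{\sup\|\psi\|}\circ a_T^{-1}\in\mathcal P_{x_T}\qquad(0\neq\psi\in V).
$$

Next apply \eqref{eq:decay} with $y_0=\max(1,k/(4\pi\delta))$. It shows that $\sup\|\psi\|$ is attained on a compact set independent of $j$ and $\psi$. Let $\mathcal C$ be a compact neighbourhood of that set. On $H$-translates of a polydisc about $o$ with radii of order $n^{-1/2}$ and $(nT^3)^{-1/2}$, the weight $\Phi_{nk,nmT^3}$ is pluriharmonic up to a bounded error. The mean value inequality therefore gives
$$
\sup\|\psi\|^2\ll n^2T^3\int_{\mathcal C}\|\psi\|^2.
$$
Let $(\psi_i)$ be an orthonormal basis of $V$ for this integral. The function $\sum\|\psi_i\|^2$ is the pointwise maximum of $\|\psi\|^2$ over unit vectors $\psi$. It is $O(n^2T^3)$, and its integral over $\mathcal C$ is at least $\delta n^2T^3$. So there is a subset of $\mathcal C$ of volume $\gg1$ at each point of which some $\psi\neq0$ has $\|\psi\|\gg\sup\|\psi\|$. For a suitable $C$, the invariant probability measure on $Hx_T$ thus gives $\mathcal K$ mass $\gg1$.

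The orbit $Hx_1$ is a union of compact orbits of the horospherical group $U_0$. Their translates by $a_T$ equidistribute in each congruence quotient as $T\to\infty$ (see \cite{Mar10}). Hence $Hx_T=a_THx_1$ equidistributes in $X$.

Since labels are not continuous functions on $X$, one more step is needed. In a relatively compact chart $O\times P$, record as extra coordinates the labels of all primitive $w_0\in\ZZ^3$, in the one-point compactification of $\QQ/\ZZ$. Let the label $\infty$ impose no condition. By compactness, the condition defining $\mathcal K$ is closed in this larger space. The orbit $Hx_T$ meets the chart in pieces of mass $O(T^{-3})$ indexed by $\varpi\in\ZZ^3$ with $|\varpi|\ll T$. For fixed $w_0$, only $O(T^3/Q+T)$ of these fail to give a label of denominator at most $Q$. So, in any limit of the joint distributions, all recorded labels are almost surely finite. They are then the true labels, because the set of $\varpi$ that give $w_0$ a prescribed finite label is closed. It follows that $\mathcal K$ has positive measure.
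\end{proof}

\section{Behaviour at the cusps}\label{sec:cusps}
In this section, $u$ is a potential of type $(k,m,g_0)$ and $S=\omega_{k,m}+dd^cu$. For a function $f$ on $\cD$, put $f^R(\tau,z)=R^{-1}f(R\tau,Rz)$, and rescale currents in the same way. Let $\sigma$ be a measure on $\XX$. We say that an equivariant closed positive current $S'$ has \emph{flux} $\sigma$ if, on every $\Omega_r$,
$$
(S')^R\longrightarrow\iint[\ell_{\xi,c}]\,dc\,d\sigma(\xi,r)\qquad(R\to\infty)
$$
weakly, in probability. We shall use the identities
$$
\beta=\iint[\ell_{\xi,c}]\,dc\,d\xi,\qquad dd^c\big(2\pi yf(\xi)\big)=f''(\xi)\beta.
$$

\begin{lemma}\label{lem:G}
There is an even continuous function $G\geq g_0$ on $\XX$ such that \eqref{eq:potential} holds with $G$ in place of $g$, and $S$ has flux $2m-G''\geq0$. Almost surely on $\Omega_r$, the currents $S^R$ have locally bounded mass as $R\to\infty$.
\end{lemma}

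\begin{proof}
Fix $r$ and put $v=u_x-\frac k2\log y$ for $x\in\Omega_r$. This function is subharmonic on each real line and non-positive for $y\geq1$. Let $\gamma(x,\xi,c)\in[g_0(\xi,r),\infty]$ be the infimum of $-v/(2\pi(y-1))$ on $\ell_{\xi,c}\cap\{y>1\}$. It is a stationary ergodic process in $c$. Let $G(\xi,r)$ be its essential supremum over $x$.

By Fubini's theorem and stationarity, $v\not\equiv-\infty$ on $\ell_{\xi,0}$ for almost all $(x,\xi)$. On such a line $v^R\to-2\pi y\gamma(x,\xi,0)$ in $L^1_{\rm loc}$, by the Riesz representation in a half-plane \cite[Section 16.1]{Hor83}. In particular, the psh functions $v^R+2\pi m\xi^2y$ are almost surely relatively compact in $L^1_{\rm loc}(\cD)$ as $R\to\infty$. This gives the last assertion.

For $y>1/R$ we have $v^R\leq-2\pi(y-1/R)\gamma(x,\xi,Rc)$. For rational $b<G(\xi,r)$, the ergodic theorem shows that the indicator function of $\{c:\gamma(x,\xi,Rc)>b\}$ converges weakly to a positive constant. Hence, almost surely, every $L^1_{\rm loc}$-limit of $v^R$ is at most $-2\pi yG$ almost everywhere. In particular, $G$ is finite almost everywhere.

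On the other hand, $v^R$ has the same distribution on $\ell_{\xi,c}$ as on $\ell_{\xi,0}$, where its limit is $-2\pi y\gamma\geq-2\pi yG$. So $v^R\to-2\pi yG$ locally in measure on $\Omega_r\times\cD$, and $\gamma=G$ almost everywhere. By compactness, the convergence holds in $L^1_{\rm loc}$, in probability. Thus $2\pi y(m\xi^2-G)$ agrees almost everywhere with a psh function. After changing $G$ on a null set, $m\xi^2-G$ is convex, and applying $dd^c$ gives the flux. The inequality \eqref{eq:potential} for $G$ holds almost everywhere, and hence everywhere by the mean value inequality. Replacing $w$ by $-w$ shows that $G$ is even.
\end{proof}

The regions $\{y_w>1\}$ overlap. The next lemma cuts them down to disjoint regions without losing any flux.

\begin{lemma}\label{lem:cutoff}
For every smooth profile $g\geq0$ there is an equivariant smooth function $\phi\geq0$ with the following properties.
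\begin{enumerate}
\item At each point where $\phi\neq0$, some cusp vector satisfies $y_w>2$ and $\phi\leq2\pi y_w\,g(\xi_w,r(w))$.
\item Let $S'\leq S+\beta$ be an equivariant closed positive current with $\wt S'<\infty$ and flux $\sigma$. Then $\mean{|dd^c\phi\wedge S'|}<\infty$ and $\mean{dd^c\phi\wedge S'}=\int g\,d\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many labels occur in $\supp g$; let $Q$ be a common denominator. Choose $L$ with $|\xi|<L$ on $\supp g$. Write $b=(\re\tau,\re z)$, and let
$$
B=\{|b|\leq4,\ \tfrac12\leq y\leq2,\ |\xi|\leq L\}.
$$
Call $R$ \emph{good} for $x\in\Omega_r$ if the following two conditions hold.
\begin{itemize}
\item The Euclidean mass of $(S+\beta)^R$ on $B$ is at most $C_0$.
\item No cusp vector $w\neq\pm e_2$ has $y_w\geq R/2$ and $(\xi_w,r(w))\in\supp g$ at a point of $RB$.
\end{itemize}

For a suitable constant $C_0$, almost surely all large $R$ are good. Indeed, by Lemma \ref{lem:G}, the first condition holds on a neighbourhood of $B$ for all large $R$, with positive probability. A fixed translation becomes negligible after rescaling, so by ergodicity it holds almost surely on $B$. By \eqref{eq:horoball}, a vector violating the second condition has $w_1=O(1)$ and $w_3=O(1/R)$. The projection of $Q^{-1}\Lambda$ to the plane $(w_1,w_3)$ is a lattice that almost surely meets $\{w_3=0\}$ only in $0$. So there is no such vector for large $R$.

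Choose a measurable $Y_0(x)\geq4$ such that all $R\geq Y_0(x)$ are good. Let $x_{b'}$ be the translate of $x$ by $-b'\in U$, and define the $1$-Lipschitz function
$$
Y(b)=\operatorname*{ess\,inf}_{b'}\big(Y_0(x_{b'})+|b-b'|\big).
$$
Fix a smooth probability density on $\{|b'|\leq\frac14,\ \frac12\leq s\leq1\}$, and let $\rho(b,y)$ be the probability that $Y(b+yb')<sy$. Then $\rho$ is smooth, and its derivatives of order $i$ are $O(y^{-i})$. It equals $1$ for $y>4Y(b)$ and is supported in $\{y\geq\frac45Y(b)\}$.

Consider a point with $y\geq\frac45Y(b)$ and $|\xi|\leq L$. Then $R=3y/2$ is good for some $x_{b'}$ with $|b-b'|\leq R$. Consequently,
\begin{equation}\label{eq:box}
S+\beta\ \text{ has mass }O(y^3)\text{ on }\ \{|b''-b|\leq y,\ |y''-y|\leq y/4,\ |\xi''|\leq L\}.
\end{equation}

Put $\phi^r=2\pi\rho\,y\,g(\xi,r)$ on $\Omega_r$, and $\phi_x=\frac12\sum_w\phi^{r(w)}_{h_wx}\circ h_w$. The sum is locally finite. The terms for $w$ and $w'\neq\pm w$ have disjoint supports, since at a common point with $y_{w'}\geq y_w$ the second condition would fail for $w$. This proves (1).

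We have $dd^c\phi^r=\rho g''\beta+\mathcal E$, where $\mathcal E=O(1/y)$ is supported in $\{\frac45Y\leq y\leq4Y\}$. By disjointness, the first terms contribute at most $\max|g''|\,\mean{\beta\wedge S'}$ to $\mean{|dd^c\phi\wedge S'|}$. The mass in \eqref{eq:box} is bounded by a constant times the volume of the box in the variables $(b,y)$. So Fubini's theorem and stationarity give
$$
\EE_r\int_\Box|\mathcal E\wedge S'|\ll\EE_r\int_{y\asymp Y(0)}\frac{dy}y<\infty.
$$
By \eqref{eq:unfold}, this proves the integrability in (2).

Let $\alpha(y)$ be smooth, equal to $1$ for $y\leq1$ and to $0$ for $y\geq2$. Put $\alpha_R=\alpha(y/R)$. The current $\EE_r(\alpha_R\phi^rS')$ is $U$-invariant and has compact support in $(\xi,y)$. So its $dd^c$ has integral zero over $\Box$. By stationarity, we may replace the indicator function of $\Box$ by $R^{-2}f(b/R)$, where $f$ is a test function of integral one. After rescaling, we obtain
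$$
\EE_r\int_\Box\alpha_R\,dd^c\phi^r\wedge S'=\EE_r\int f\,\Big(\alpha\,dd^c(\phi^r)^R-dd^c\big(\alpha(\phi^r)^R\big)\Big)\wedge(S')^R.
$$
The integrand on the right is supported in $1\leq y\leq2$, and the integral is uniformly bounded by \eqref{eq:box}. With probability tending to one, $(\phi^r)^R=2\pi yg$ on this support. Since $-\int(\alpha y)''dy=1$, the right side tends to $\int g(\xi,r)\,d\sigma(\xi,r)$. Summing over $r$ and using \eqref{eq:unfold} completes the proof.
\end{proof}

\begin{lemma}\label{lem:Stokes}
\begin{enumerate}
\item We have $\deg S\leq2m$ and $\wt S\leq k-12\int G$.
\item Let $g,\phi,S',\sigma$ be as in Lemma \ref{lem:cutoff}. Let $u'$ be an equivariant function such that $u'+\Phi_{k',m'}$ is psh, $e^{u'}$ is continuous and $u'+\phi$ is bounded above by a constant. If $S'$ almost surely has no mass on $\{u'=-\infty\}$, then
$$
12\int g\,d\sigma\leq k'\deg S'+2m'\wt S'.
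$$
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts use the same computation, for a current $S'$ of finite degree and weight. Put $v=u'+\phi$, $v_M=\log(e^v+e^{-M})$ and $\epsilon_M=e^v/(e^v+e^{-M})$. Local regularization shows that
$$
\Pi_M:=dd^c(v_MS')+\epsilon_M(\omega_{k',m'}-dd^c\phi)\wedge S'\geq0,
$$
provided that $e^{u'}$ is continuous or $S'$ is smooth. Since $v_M$ is bounded, $\int_Xv_MS'\,dx$ is an $H$-invariant $(1,1)$-current, and hence closed. So the first term has mean zero. If $S'$ has no mass on $\{u'=-\infty\}$, dominated convergence gives
$$
0\leq\lim_{M\to\infty}\mean{\Pi_M}=\mean{(\omega_{k',m'}-dd^c\phi)\wedge S'}.
$$

For (1), take $u'=u$ and $S'$ smooth. Then $\Pi_M\to S\wedge S'$ weakly, so Fatou's lemma bounds $\mean{S\wedge S'}$ by the limit above. The choice $S'=\lambda$, $\phi=0$ gives $\deg S\leq2m$. Now take $S'=\beta$ and a smooth profile $g\geq0$ with $g<G$ on $\supp g$. By Lemma \ref{lem:G} and Lemma \ref{lem:cutoff} (1), $u+\phi$ is bounded above. We get $\wt S\leq k-12\int g$, and we let $\int g$ increase to $\int G$. In particular, every $S'\leq S+\beta$ has finite degree and weight, and the computation gives (2).
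\end{proof}

\section{Rigidity of curves under dilation}\label{sec:rigidity}
Let $(E_x)$ be an equivariant family of closed analytic curves in $\cD$ such that $\deg[E]$ and $\wt[E]$ are finite. For $s>0$, the family $E^s_x=a_s^{-1}E_{a_sx}$ is again equivariant. Since $a_s^*\lambda=\lambda$ and $a_s^*\beta=s^3\beta$, we have $\deg[E^s]=s^3\deg[E]$.

\begin{proposition}\label{prop:rigidity}
For almost all $x$, every irreducible curve that lies in $E_x^s$ for a set of $s$ of positive measure is a rational line.
\end{proposition}

\begin{proof}
The discrete set $\{\tau:\{\tau\}\times\CC\subset E_x\}$ is a $U_0$-invariant function of $x$. It is therefore almost surely constant, hence $\SL_2(\RR)$-invariant, and so empty. Thus $\lambda$ has positive mass on every component of $E_x$.

\emph{Step 1: an oscillating invariant function.}
Represent $x$ by $(\mathbf g,\varpi)\in\SL_3(\RR)\times P$, and put $p=\mathbf g^{-1}e_1\in\RR^3$. The set $E(p,\varpi)=\mathbf g^{-1}E_x\subset\mathbb P^2(\CC)$ depends only on $(p,\varpi)$, and it is equivariant under $\SL_3(\ZZ)$. We have $E_x^s=\mathbf gE(p/s,\varpi)$.

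Let $\mathcal Z$ be the set of triples $(p,\varpi,C)$ such that $C$ is a component of $E(p,\varpi)$ and
$$
I=\{s>0:\ C\subset E(p/s,\varpi)\}
$$
has positive measure. The map $\mathcal Z\to\RR^3\times P$ has countable fibres, and we give $\mathcal Z$ the measure obtained by counting on the fibres. By Fubini's theorem along rays, it suffices to show that $\mathbf gC$ is a rational line for almost every triple.

Define an $\SL_3(\ZZ)$-invariant function on $\mathcal Z$ by $\varrho=\int_{I\cap(0,1)}ds/s$. It is finite almost everywhere, since
$$
\deg\sum_C\varrho\,[\mathbf gC]\leq\int_0^1\deg[E^s]\,\frac{ds}s<\infty.
$$
For $s_0\in I$ we have $\varrho(p/s_0,\varpi,C)=\int_{I\cap(0,s_0)}ds/s$. So, for fixed $C$, the function $\varrho$ carries the measure $ds/s$ on $I$ to Lebesgue measure on an interval. By $\sigma$-finiteness, only countably many curves $C$ occur in $\mathcal Z$ over a given ray.

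Partition $\mathcal Z$ into countably many Borel sets $A$, each of which projects injectively onto a bounded subset of $\RR^3\times P$. Regard $f_n=1_Ae^{in\varrho}$ as a function on $\RR^3\times P$. By the Riemann--Lebesgue lemma on rays, $f_n(\cdot,\varpi)\to0$ weakly in $L^2(\RR^3)$ for almost all $\varpi$.

\emph{Step 2: the directions of oscillation.}
Let $\alpha$ be a smooth function on the projective plane of real covectors, and let $\alpha(D)$ be the corresponding Fourier multiplier in $p$. It is bounded on $L^2$ and on $L^4$. For $b\in C_c(\RR^3)$, the commutator $[\alpha(D),b]$ is compact on $L^2$; this is the first commutation lemma of \cite{Tar90}. Hence
\begin{equation}\label{eq:commutator}
1_A\,[\alpha(D),b]f_n\longrightarrow0\quad\text{in }L^2(\RR^3\times P)
\end{equation}
for $b\in C_c(\RR^3\times P)$. Approximation in $L^4(A)$ extends this to all bounded Borel functions $b$ on $A$.

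Pass to a subsequence along which $\overline{f_n}\,\alpha(D)f_n$ converges weakly in $L^2(A)$ for all $A$ and $\alpha$. The limit is linear in $\alpha$ and equals $1$ for $\alpha=1$. For $\alpha\geq0$ and real $b$, its integral against $b^2$ is $\lim\int\overline{bf_n}\,\alpha(D)(bf_n)\geq0$, by \eqref{eq:commutator}. So at almost every point of $\mathcal Z$, the limit is the integral of $\alpha$ against a probability measure. This is the H-measure of $(f_n)$.

Taking for $b$ an indicator function in \eqref{eq:commutator} shows that these measures are unchanged when $A$ is replaced by a Borel subset. Fourier multipliers transform naturally under linear maps, and $\varrho$ is invariant. Hence the measures are $\SL_3(\ZZ)$-equivariant. Transporting them by $\mathbf g$, we attach to each curve $C\subset E_x$ arising from $\mathcal Z$ a probability measure $\pi_C$ on projective classes of real covectors. This assignment is $H$-equivariant.

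\emph{Step 3: the curves are real lines.}
For a real covector $v\neq0$, put
$$
F_v=\log\big(v_1^2+|v_1z+v_2\tau+v_3|^2/y\big).
$$
Then $F_{vh^{-1}}\circ h=F_v$ for $h\in H$, and $d^cF_v$ depends only on the projective class of $v$. By compactness, $d^cF_v$ is uniformly bounded in the invariant metric $\lambda+\beta$.

If $v_1=0$, then $dd^cF_v=2\lambda$. If $v_1=1$, then $F_v=\log(1+e^f)$ with $f=\log(|z+v_2\tau+v_3|^2/y)$. Off the real line $\{z+v_2\tau+v_3=0\}$ we have $dd^cf=2\lambda$ and $\partial_zf\neq0$. So $dd^cF_v$ is non-negative everywhere and positive definite off that line.

The equivariant current $\sum_C\int d^cF_v\wedge[C]\,d\pi_C(v)$ has mass at most a constant times that of $[E]$. Its integral over $X$ is an invariant current of degree three, and so vanishes. Applying $d$, we find that the non-negative measure $\sum_C\int dd^cF_v\wedge[C]\,d\pi_C(v)$ has mean zero. Therefore each $C$ is almost surely a real line.

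\emph{Step 4: the lines are rational.}
The group $U_0$ acts simply transitively on real lines. So the real lines in $E_x$ form a stationary point process of finite intensity. Its Palm measure is a finite $\SL_2(\RR)$-invariant measure on the set $\{x:\ell_{0,0}\subset E_x\}$. This set meets each $U_0$-orbit in a countable set, so no ergodic component carried by it is $U_0$-invariant.

By Ratner's theorem \cite{Rat91}, the image of such a component in each congruence quotient is the invariant probability measure on a closed orbit of a connected group $L\supset\SL_2(\RR)$. The group $L$ is the same at all levels, so $U_0\not\subset L$. As an $\mathfrak{sl}_2$-module,
$$
\mathfrak{sl}_3=\mathfrak{sl}_2\oplus\mathfrak a\oplus\mathfrak u_0\oplus\mathfrak u_0^t,
$$
where $\mathfrak a$ is the Lie algebra of $\{a_s\}$. A diagonal submodule of $\mathfrak u_0\oplus\mathfrak u_0^t$ has brackets with a non-zero component in $\mathfrak a$, so together with $\mathfrak{sl}_2$ it generates $\mathfrak{sl}_3$. Hence $\operatorname{Lie}L\subset\mathfrak{sl}_2\oplus\mathfrak a\oplus\mathfrak u_0^t$, and $L$ preserves the line spanned by the covector $(1,0,0)$.

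The stabilizer of $\Lambda$ in $L$ is a lattice in $L$. By the Borel density theorem, its Zariski closure contains the unipotent one-parameter subgroups of $L$, and hence $\SL_2(\RR)$. So this line is the only complex line of covectors preserved by that stabilizer. The stabilizer consists of integral matrices in a basis of $\Lambda$, so the line is Galois invariant and contains a non-zero dual lattice vector. Thus $\ell_{0,0}$ is rational.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{proposition}\label{prop:main}
If there is a potential of type $(k,k,g_0)$, then $g_0(0)\leq k\kappa$.
\end{proposition}

\begin{proof}
Let $S$ and $G$ be as in Section \ref{sec:cusps}, with $m=k$. By Siu's theorem \cite{Siu74}, $S$ is the sum of non-negative multiples of the rational lines and a closed positive current $S_0$ that has no mass on any rational line. By the Mautner phenomenon, $\SL_2(\RR)$ acts ergodically on the set of $x$ for which $\ell_{0,0}$ is rational of a given type. So the multiplicities almost surely depend only on the type. That is, $S=S_0+L_\nu$ for a measurable $\nu\geq0$ on $\YY$. By \eqref{eq:lines} and Lemma \ref{lem:Stokes} (1),
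$$
0\leq\deg S_0\leq D:=2k-\int\nu,\qquad0\leq\wt S_0\leq K:=k-12\int G.
$$
By the ergodic theorem and \eqref{eq:lines}, $L_\nu$ has a flux $\sigma_\nu\leq2k-G''$ with $\int g\,d\sigma_\nu=\int\nu\,\cA g$. Hence $S_0$ has flux $\sigma_0=2k-G''-\sigma_\nu$.

Since $G\geq0$ and $G''\leq2k$, we have $G'^2\leq4kG$. As $G$ is integrable, it vanishes at infinity and $G'\in L^2$. Smoothing $(G-\epsilon)_+$ gives non-negative smooth profiles that converge to $G$ uniformly and in $L^1$, with derivatives converging in $L^2$. By Lemma \ref{lem:isometry}, $\cB G\in L^2$ is defined by continuity. Put $\Xi=\cB G-\nu$. For a smooth profile $g\geq0$,
\begin{equation}\label{eq:flux}
12\int g\,d\sigma_0=12D\int g+\int\Xi\,\cB g.
\end{equation}
Our aim is to prove $\|\Xi\|_2^2\leq2DK$.

\emph{Step 1: intersection with a dilated potential.}
Let $g\geq0$ and $g_1\geq0$ be smooth profiles with $g_1>g$ on $\supp g$. Choose positive rational numbers $k'$, $m'$ with
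$$
k'>12\int g_1+3\|g_1'\|_2^2/m'.
$$
Fix a small $\delta>0$ and a large integer $n$ with $nk'\in2\ZZ$ and $nm'\in\ZZ$. Apply Lemma \ref{lem:RR} in weight $nk'$ and index $nm'T^3$ to $f=n((g_1)_T+\delta)$. For large integers $T$, the resulting space has dimension at least $\delta n^2T^3$. Proposition \ref{prop:limit} gives an analytic potential $u'$ of type $(k',m',g_1)$.

By Lemma \ref{lem:Stokes} (1), applied to $u'$, the one-dimensional part $E$ of $\{u'=-\infty\}$ has finite degree and weight. The current $S_0$ has mass on only countably many irreducible curves, and none of them is a rational line. It has no mass on points. By Proposition \ref{prop:rigidity} and Fubini's theorem, for almost every $s$ it almost surely has no mass on $\{u^s=-\infty\}$, where $u_x^s=u'_{a_sx}\circ a_s$.

The function $u^s+\Phi_{k',s^3m'}$ is psh, and \eqref{eq:horoball} gives
$$
u^s\leq\tfrac{k'}2\log(sy_w)-2\pi(sy_w-1)\,g_1(s\xi_w,r(w))\qquad(sy_w>1).
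$$
Let $\phi$ be the function attached to $S$ and $g$ by Lemma \ref{lem:cutoff}. For $s$ near $1$, the function $u^s+\phi$ is bounded above. By Lemma \ref{lem:Stokes} (2), $12\int g\,d\sigma_0\leq k'D+2s^3m'K$. Now let $s\to1$, $g_1\to g$, and $k'$ tend to its lower limit. By \eqref{eq:flux},
$$
\int\Xi\,\cB g\leq\frac{D\|\cB g\|_2^2}{4m'}+2m'K.
$$
Optimizing in $m'$, we obtain
\begin{equation}\label{eq:Hodge}
\int\Xi\,\cB g\leq\sqrt{2DK}\,\|\cB g\|_2\qquad\text{for every smooth profile }g\geq0.
\end{equation}

\emph{Step 2: more test functions.}
Let $F\geq0$ and $g^{(M)}$ be as in Lemma \ref{lem:theta}. The integrals
$$
\int\nu\,\cA g^{(M)}\leq2k\int g^{(M)}+\int G'\,(g^{(M)})'
$$
are bounded, so $\int\nu\,\cR F<\infty$. Since $\cR F\geq F(0)/\theta$, we deduce that $\int\nu/\theta<\infty$. Monotone convergence in \eqref{eq:Hodge} gives
\begin{equation}\label{eq:Hodge2}
\int\Xi\,\Big(\cR F-\int F\Big)\leq\sqrt{2DK}\,\Big\|\cR F-\int F\Big\|_2.
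\end{equation}

A smooth profile of arbitrary sign becomes non-negative after adding $F_L=F_1(\xi/L,r)$, for a suitable smooth profile $F_1\geq0$ and all large $L$. By \eqref{eq:EM} and scaling,
$$
\Big|\cR F_L-\int F_L\Big|\ll\frac1{\theta(1+L\theta)}.
$$
As $L\to\infty$, this tends to zero in $L^2$ and after integration against $\nu$. So \eqref{eq:Hodge2} holds for all smooth profiles. By \eqref{eq:EM}, it extends to all even real Schwartz functions $F$ supported on finitely many labels.

Put $\widehat F(\theta,t)=\int_\XX F(\xi,r)e^{2\pi i(\theta\xi+tr)}$. Every real $f\in C_c^\infty(\RR_{>0}\times\ZZ/Q\ZZ)$ equals $2\widehat F$ on $\YY$ for some such $F$. Poisson summation gives $\cR F-\int F=Zf$, where
$$
Zf(\theta,t)=\sum_{j\geq1}f(j\theta,jt).
$$
Thus $|\int\Xi\,Zf|\leq\sqrt{2DK}\,\|Zf\|_2$ for all these $f$.

\emph{Step 3: conclusion.}
Consider the subspace of $L^2(\YY)$ of functions depending only on $\theta$ and $t\bmod Q$. On it, the operator $f\mapsto f(j\theta,jt)$ has norm $O_Q(j^{-3/2})$. So $Z$ is bounded there, and M\"obius inversion provides a bounded inverse. For $f\geq0$ as above,
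$$
\int\nu f\leq\int\nu\,Zf\ll_Q\|f\|_2.
$$
Hence the conditional expectation of $\nu$ given $(\theta,t\bmod Q)$ lies in $L^2$. The functions $Zf$ are dense in the subspace, so the conditional expectation of $\Xi$ has norm at most $\sqrt{2DK}$. Letting $Q$ run through the factorials, we conclude that $\nu\in L^2$ and
$$
\|\cB G-\nu\|_2^2\leq2\Big(2k-\int\nu\Big)\Big(k-12\int G\Big).
$$

Both factors on the right are non-negative. So for $k_1>k$, the pair $(G/k_1,\nu/k_1)$ satisfies the strict inequalities of Definition \ref{def:kappa}. Approximate $G$ by profiles as above, and approximate $\nu$ in $L^1\cap L^2$ by non-negative elements of $C_c(\YY)$. This gives $g_0(0)\leq G(0)\leq k_1\kappa$, and we let $k_1\to k$.
\end{proof}

\begin{theorem}\label{th:upper}
Let $\varphi_j\in J_{k_j,m_j}$ be non-zero, with $m_j/k_j\to\infty$. Then
$$
\limsup_{j\to\infty}\ \ord_\infty(\varphi_j)\,k_j^{-2/3}m_j^{-1/3}\leq\kappa.
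$$
\end{theorem}

\begin{proof}
Suppose that the ratio is at least $\alpha>0$ along a subsequence, and fix a rational $\varepsilon>0$. Taking powers of $\varphi_j$ changes neither the ratio nor $T_j=(m_j/k_j)^{1/3}$. So we may assume that $k_j\to\infty$, $\varepsilon k_j\in2\ZZ$ and $\varepsilon m_j\in\ZZ$.

Let $g_0=(\sqrt\alpha-|\xi|)_+^2$ at the label $0$, and $g_0=0$ at the other labels. By \eqref{eq:parabola}, $\ord(\varphi_j,\cdot)\geq k_j(g_0)_{T_j}$ for large $j$. By Lemma \ref{lem:RR}, the space
$$
V_j=\varphi_j\cdot\{\psi\in J_{\varepsilon k_j,\,\varepsilon m_j}:\ \ord(\psi,\cdot)\geq\varepsilon k_j/24\}
$$
has dimension at least $\varepsilon^2k_j^2T_j^3/48$ for large $j$. Proposition \ref{prop:limit} with $n_j=k_j$ gives a potential of type $(1+\varepsilon,1+\varepsilon,g_0)$. By Proposition \ref{prop:main}, $\alpha\leq(1+\varepsilon)\kappa$, and we let $\varepsilon\to0$.
\end{proof}

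\begin{proof}[Proof of Theorems \ref{MTH1} and \ref{MTH2}]
Part (2) of Theorem \ref{MTH1} follows from Theorems \ref{th:lower} and \ref{th:upper}. In level one, part (1) follows from Theorem \ref{th:upper} when $m/k$ is large. When $m/k$ is bounded, it follows from $\ord_\infty(\varphi)\leq(k+2m)/12$, which holds because a non-zero weak Jacobi form has weight at least $-2m$.

For general $\Gamma$ we take a norm, as in \cite{LW25}. Let $d$ be the order of $\chi$ and $I=[\SL_2(\ZZ):\Gamma]$. Then $\prod_{\gamma\in\Gamma\backslash\SL_2(\ZZ)}(\varphi|_{k,m}\gamma)^d$ is a non-zero element of $J_{dIk,\,dIm}$ with vanishing order at least $d\ord_\infty(\varphi)$. This gives (1). Theorem \ref{MTH2} now follows from Proposition \ref{prop:numerical}.
\end{proof}

\begin{remark}\label{rem:quarter}
An effective bound with a larger constant is elementary. Let $0\neq\varphi\in J_{k,m}$. For a large prime $t$, the restrictions of $\varphi$ to the torsion points of order $t$ are non-zero, and the valence formula gives $A_t\ord(\varphi,\cdot)\leq k/12$. Hence $\int_0^1\ord(\varphi,\xi)\,d\xi\leq k/12$. Together with \eqref{eq:parabola}, this yields $N(k,m)\leq\frac14k^{2/3}m^{1/3}$ for $m\geq k$. Equality holds for $\vartheta^8\in J_{4,4}$. By Theorems \ref{MTH1} and \ref{MTH2}, this bound cannot be approached when $m/k$ is large.
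\end{remark}

\begin{thebibliography}{BKK14}

\bibitem[Aok22]{Aok22} H. Aoki, \emph{On the upper bound of the orders of Jacobi forms}, 2022; quoted from \cite{LW25}.

\bibitem[BKK14]{BKK14} J. I. Burgos Gil, J. Kramer and U. K\"uhn, \emph{The singularities of the invariant metric on the line bundle of Jacobi forms}, arXiv:1405.3075.

\bibitem[CI10]{CI10} I. Chifan and A. Ioana, \emph{Ergodic subequivalence relations induced by a Bernoulli action}, Geom. Funct. Anal. 20 (2010).

\bibitem[EZ85]{EZ85} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Progr. Math. 55, Birkh\"auser, 1985.

\bibitem[Ger91]{Ger91} P. G\'erard, \emph{Microlocal defect measures}, Comm. Partial Differential Equations 16 (1991).

\bibitem[GH98]{GH98} V. Gritsenko and K. Hulek, \emph{Commutator coverings of Siegel threefolds}, Duke Math. J. 94 (1998).

\bibitem[GSZ19]{GSZ19} V. Gritsenko, N.-P. Skoruppa and D. Zagier, \emph{Theta blocks}, arXiv:1907.00188.

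\bibitem[Hor83]{Hor83} L. H\"ormander, \emph{The analysis of linear partial differential operators II}, Springer, 1983.

\bibitem[Ioa10]{Ioa10} A. Ioana, \emph{Relative property (T) for the subequivalence relations induced by the action of $\SL_2(\ZZ)$ on $\mathbb T^2$}, Adv. Math. 224 (2010).

\bibitem[LW25]{LW25} J. Li and H. Wang, \emph{On the vanishing order of Jacobi forms at infinity}, arXiv:2506.16083.

\bibitem[Mar10]{Mar10} J. Marklof, \emph{Horospheres and Farey fractions}, arXiv:1003.4613.

\bibitem[Mor05]{Mor05} D. W. Morris, \emph{Ratner's theorems on unipotent flows}, University of Chicago Press, 2005.

\bibitem[Oza09]{Oza09} N. Ozawa, \emph{An example of a solid von Neumann algebra}, Hokkaido Math. J. 38 (2009).

\bibitem[Pol26]{Pol26} A. Pollack, \emph{Automatic convergence for holomorphic modular forms}, arXiv:2603.00838.

\bibitem[Rat91]{Rat91} M. Ratner, \emph{On Raghunathan's measure conjecture}, Ann. of Math. 134 (1991).

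\bibitem[Rau26]{Rau26} M. Raum, \emph{The geometric unitary Kudla conjecture}, arXiv:2603.04282.

\bibitem[Sie45]{Sie45} C. L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. 46 (1945).

\bibitem[Siu74]{Siu74} Y.-T. Siu, \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. 27 (1974).

\bibitem[Tar90]{Tar90} L. Tartar, \emph{H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).

\end{thebibliography}

\end{document}
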